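\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ol}{\overline}

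\begin{document}

\title[Canonical heights for nef line bundles]
{Canonical heights for dynamical systems of morphisms associated with nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi's canonical height for a system of several morphisms detects finite orbits when the line bundle is ample. We treat arithmetically nef line bundles, which need not be big or have sections. For \'etale morphisms, we prove that an orbit of height zero has polynomial growth modulo curves of degree zero. For large groups of automorphisms we deduce exact descriptions of the points of height zero, and cases of the Kawaguchi--Silverman conjecture for several morphisms in every dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety of dimension $n$ over a number field $K$, and let $f_1,\dots,f_k:X\to X$ be morphisms over $K$. Put $P=f_1^*+\dots+f_k^*$, and suppose that $L\in\Pic(X)_\RR$ satisfies $PL=dL$ with $d>k$. Extending work of Call and Silverman \cite{CS}, Kawaguchi \cite{Ka} showed that exactly one Weil height $\hh$ for $L$ satisfies $\sum_i\hh(f_i(x))=d\,\hh(x)$. When $L$ is \emph{ample}, his main theorem \cite[Theorem~A]{Ka} also asserts:
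\begin{equation}\tag{$*$}
\hh\ge0,\quad\text{and $\hh(x)=0$ if and only if the orbit of $x$ is finite.}
\end{equation}
This paper is about $(*)$ when $L$ is only nef.

An ample eigenbundle is a strong restriction on the system, whereas a nef one always exists. For $k=1$, the problem of describing the zeros of a nef canonical height was raised by Kawaguchi and Silverman \cite{KS1}, who solved it for abelian varieties. It is closely tied to their conjecture \cite{KS2} that heights grow at the maximal rate along Zariski dense orbits. There are results for surface automorphisms \cite{Ka2}, hyperk\"ahler varieties \cite{LS}, eigenbundles of positive Iitaka dimension \cite{Ma}, and commutative groups of maximal rank \cite{HZ}. These use a group law, a fibration, or a big sum of eigenbundles. Arithmetic and dynamical degrees of systems were introduced by Mello \cite{Me}. We make no structural assumption on $X$, and we assume neither that $L$ is big nor that it has sections.

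We need three notions. We say that $L$ is \emph{arithmetically nef} if its canonical adelic metric is a limit of positive combinations of metrics pulled back from projective spaces (Definition~\ref{def:nef}). This is automatic when $L$ is ample. An \emph{$L$-class} is an equivalence class of $X(\ol K)$ for the relation of being joined by a chain of curves $C$ with $L\cdot C=0$, as in the theory of nef reduction \cite{B+}. Finally, let $\calF_l$ be the family of the $k^l$ words of length $l$ in $f_1,\dots,f_k$, and set
\[
N_x(l)=\#\{\text{$L$-classes meeting }\{g(x)\mid g\in\calF_0\cup\dots\cup\calF_l\}\}.
\]

\begin{Main}[cf.\ Propositions~\ref{prop:exist} and \ref{prop:const}, Theorem~\ref{thm:growth}]
Assume that $L$ is arithmetically nef and has algebraic coefficients.
\begin{enumerate}
\item The height $\hh$ is non-negative and constant on $L$-classes. If $N_x$ is bounded, then $\hh(x)=0$.
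\item Assume that the $f_i$ are \'etale. If $\hh(x)=0$, then
\[
N_x(l)=O(l^{\,n+1}).
\]
If $X$ is smooth, the same holds for arbitrary morphisms $f_i$, provided that one counts only the words that are unramified at $x$.
\end{enumerate}
Moreover, let $f_1,\dots,f_k$ be any self-morphisms of a normal $X$, and let $\delta$ be the spectral radius of $P$ on $N^1(X)_\RR$. If $\delta>k$, then such an $L$ exists, with $d=\delta$ and $L\not\equiv0$.
\end{Main}

For this last $L$, the inequality $\hh(x)>0$ implies that the arithmetic degree
\[
\alpha(x)=\lim_{l\to\infty}\Bigl(\sum_{g\in\calF_l}h_A(g(x))\Bigr)^{1/l}\qquad(A\text{ ample})
\]
exists and equals $\delta$. This is the Kawaguchi--Silverman equality for the system. For large groups, polynomial growth forces finiteness, and $(*)$ is recovered.

\begin{Main}[cf.\ \S\ref{subsec:groups}]
Assume that $X$ is normal and that the monoid generated by the $f_i$ is a group $\Gamma$ of automorphisms. In \textup{(1)} and \textup{(2)}, let $L$ be as in Theorem~A.
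\begin{enumerate}
\item If $\Gamma$ has Kazhdan's property \textup{(T)}, then $\hh(x)=0$ if and only if $\Gamma x$ meets only finitely many $L$-classes.
\item Assume that no ray of the cone of curves $\NE(X_{\ol K})$ has a finite $\Gamma$-orbit. If $x$ lies on no curve $C$ with $L\cdot C=0$, then $\hh(x)=0$ if and only if $\Gamma x$ is finite.
\item Assume that no such ray exists, that $\delta>k$, and that $\Gamma$ acts irreducibly over $\QQ$ on a subspace of $N^1(X_{\ol K})_\QQ$ containing an ample class. Then $\alpha(x)=\delta$ for every $x\in X(\ol K)$ with infinite orbit.
\end{enumerate}
\end{Main}

Northcott's theorem, which proves $(*)$, fails for nef heights. Our substitute involves no dynamics. For a smooth $X$ and $y\in X(K)$, let $\tau(y)$ be the infimum of the heights of the bases of $T_yX$ (\S\ref{subsec:frames}).

\begin{Main}[cf.\ \S\ref{subsec:count}]
Let $X$ be smooth, and let $\ol L$ be an arithmetically nef adelic $\RR$-line bundle with H\"older metrics and algebraic coefficients. There is a constant $c$ such that, for all $B\ge1$, the set
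\[
\{y\in X(K)\mid h_{\ol L}(y)=0,\ \ h_A(y)\le e^B,\ \ \tau(y)\le B\}
\]
meets at most $cB^{n+1}$ $L$-classes.
\end{Main}

Here $h_A$ is the logarithmic height, and the bound is polynomial in $\log h_A$. This is essential: along an orbit $h_A$ grows exponentially in the length of the word, while $\tau$ grows at most linearly, by the chain rule.

Theorem~C is proved with an auxiliary section, as in the Schneider--Lang--Bombieri method \cite{Bo}. The gain comes from points in a common residue disc, as in Heath-Brown's determinant method \cite{HB}. The Schwarz lemma is derived from a theorem of Ma and Schwede \cite{MS}; over $\CC$, the link between Schwarz lemmas and symbolic powers goes back to Skoda and Waldschmidt. In place of a zero estimate we adapt the Riemann--Roch argument of Siu \cite{Siu} and Demailly \cite{De}.

We do not prove in general that $\hh(x)=0$ forces $N_x$ to be bounded. In particular, Theorem~A(2) says nothing when $k=1$; see \S\ref{subsec:question}.

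The paper is arranged as follows. In \S1 we construct the canonical metrics and give their basic properties. In \S2 we separate jets at points of distinct $L$-classes. Theorem~C is proved in \S3 and applied to orbits in \S4.

\section{Canonical heights for nef line bundles}

\subsection{Quick review of adelic metrics}
We refer to \cite{Zh} for details. Varieties are geometrically integral. For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends a standard one on $\QQ$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$.

A \emph{Weil bundle} is the pull-back of $\OO(1)$, with the metrics $\|s\|_v=|s|_v/\max_i|x_i|_v$, by a $K$-morphism $X\to\PP^N$. It is \emph{embedded} if the morphism is a closed immersion. Sums and pull-backs of Weil bundles are Weil bundles, and each Weil bundle is a difference of two embedded ones.

Let $\calV$ be the space of families $u=(u_v)$ of bounded continuous Galois-invariant functions $X(\CC_v)\to\RR$, almost all zero. Put $|u|=\sum_v n_v\sup|u_v|$. Let $\OO(u)$ be the trivial bundle with $-\log\|1\|_v=u_v$. An \emph{adelic $\RR$-line bundle} is an expression
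\begin{equation}\label{eq:L}
\ol L=\sum_i a_i\ol A_i+\OO(u),\qquad a_i\in\RR,\quad \ol A_i\text{ embedded Weil bundles},
\end{equation}
taken modulo the $\RR$-linear relations generated by isometries. Thus $\OO(u)=0$ only if the $u_v$ are constants with $\sum n_vu_v=0$.

We call $\ol L$ \emph{H\"older} if each $u_v$ is H\"older continuous for a chordal distance. It has \emph{algebraic coefficients} if the $a_i$ can be chosen algebraic. The height $h_{\ol L}$ is linear in $\ol L$. For a metrized line bundle $\ol M$, a point $y\in X(K)$ and $0\ne e\in M_y$, we have
\begin{equation}\label{eq:prod}
\sum_v n_v\log\|e\|_v=-h_{\ol M}(y).
\end{equation}

\begin{Definition}\label{def:nef}
We call $\ol L$ \emph{arithmetically nef} if there are non-negative real combinations $\ol W_j$ of Weil bundles with
\[
\ol L-\ol W_j=\sum_i\epsilon_{ij}\ol A_i+\OO(u_j),\qquad \epsilon_{ij}\to0,\quad |u_j|\to0 ,
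\]
where the $\ol A_i$ form a fixed finite family of embedded Weil bundles and the $u_j$ are supported on a fixed finite set of places.
\end{Definition}

This property is stable under pull-back and under extension of $K$. It implies that $L$ is nef and that $h_{\ol L}\ge0$. By enlarging the families, we always use the same $\ol A_i$ in \eqref{eq:L} and in Definition~\ref{def:nef}. For a global section, $\|\cdot\|_v$ denotes the supremum norm on $X(\CC_v)$.

\begin{Lemma}\label{lem:small}
Let $\ol L$ be arithmetically nef. Let $m\ge0$ and $c_i\ge1$ satisfy $ma_i+c_i\in\ZZ$, so that $\ol M=m\ol L+\sum c_i\ol A_i$ is a metrized line bundle. For every sufficiently large and divisible $r$, there are real numbers $\rho_v$, almost all zero, with $\sum n_v\rho_v\le r$, such that $H^0(X,rM)$ is spanned by sections $s$ satisfying $\log\|s\|_v\le\rho_v$ for all $v$.
\end{Lemma}

\begin{proof}
By definition, $\ol M=\sum\lambda_j\ol N_j+\OO(u')$ with $\lambda_j>0$, $|u'|<1$, and Weil bundles $\ol N_j$, one of which is embedded. The equation $\sum\lambda_jN_j=M$ defines a rational affine space, on which $u'$ can be chosen to depend affinely on $\lambda$. So we may take the $\lambda_j$ rational. Then some multiple $bM$ is isomorphic to an embedded Weil bundle. The two metrics differ by $bu'$ plus constants $\kappa_v$ with $\sum n_v\kappa_v=0$. When $r/b$ is a large integer, the monomials of degree $r/b$ in the coordinates span $H^0(X,rM)$, and they have norm at most $1$ for the Weil metrics.
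\end{proof}

\subsection{Construction of canonical metrics}
The operator $P$ acts on adelic $\RR$-line bundles, and $|Pu|\le k|u|$ on $\calV$. The next construction is that of \cite{Zh} and \cite{Ka}.

\begin{Proposition}\label{prop:metric}
If $PL=dL$ with $d>k$, then $L$ has a unique adelic metric with $P\ol L=d\ol L$. It is H\"older, and $h_{\ol L}=\hh$. If $L$ is ample, then $\ol L$ is arithmetically nef.
\end{Proposition}

\begin{proof}
Write $L=\sum a_iA_i$ and $\ol L_0=\sum a_i\ol A_i$. A real relation between line bundles is a real combination of integral ones, so $P\ol L_0-d\ol L_0=\OO(\gamma)$ with each $\gamma_v$ Lipschitz. Put
\[
u=\sum_{j\ge0}d^{-j-1}P^j\gamma,\qquad \ol L=\ol L_0+\OO(u)=\lim_j d^{-j}P^j\ol L_0 .
\]
Then $P\ol L=d\ol L$. Uniqueness holds because $P-d$ is invertible on $\calV$ and acts by a scalar on constant families. The height $h_{\ol L}$ has the two properties that characterize $\hh$.

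If $\Lambda$ is a Lipschitz constant for the $f_i$ on $X(\CC_v)$, then
\[
|u_v(y)-u_v(y')|\le C\sum_{j\ge0}(k/d)^j\min\{1,\Lambda^j\operatorname{dist}(y,y')\}\le C'\operatorname{dist}(y,y')^\theta
\]
for some $\theta>0$. If $L$ is ample we can take all $a_i>0$, and then each $P^j\ol L_0$ is a positive combination of Weil bundles.
\end{proof}

We call the eigenbundle $L$ \emph{arithmetically nef} when $\ol L$ is. Numerical nefness is not enough even for $\hh\ge0$, as one sees from an antisymmetric bundle on an abelian variety and the map $[2]$.

\begin{Proposition}\label{prop:exist}
Let $X$ be normal, let $A$ be very ample, and assume $\delta>k$. There is an arithmetically nef $L\not\equiv0$ with algebraic coefficients, lying in the span of the $P^jA$, such that $PL=\delta L$. If $\hh(x)>0$, then $\alpha(x)=\delta$.
\end{Proposition}

\begin{proof}
The group $\Pic(X)$ is finitely generated. Since $P$ preserves the nef cone and $A$ is interior to it, $\delta=\lim_j(P^jA\cdot A^{n-1})^{1/j}$.

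We first bound $P$ on $\Pic^0(X)_\RR$. Let $\iota:X_{\ol K}\to\operatorname{Alb}$ be the Albanese morphism and $\Theta$ an ample class on $\operatorname{Alb}$. The quadratic form $a\mapsto\iota^*a^*\Theta\cdot A^{n-1}$ on $\operatorname{End}(\operatorname{Alb})$ is positive definite. Hence any morphism $g:X\to X$ acts on $\Pic^0(X)_\RR$ with norm $O((g^*A\cdot A^{n-1})^{1/2})$. By the Cauchy--Schwarz inequality, $P$ has spectral radius at most $\sqrt{k\delta}<\delta$ on this space.

Choose embedded Weil bundles $\ol A_1=\ol A,\dots,\ol A_\rho$ giving a basis of $\Pic(X)_\QQ$, and write $P\ol A_i=\sum p_{ij}\ol A_j+\OO(\gamma_i)$. Let $\calV'\subset\calV$ be the Banach space of families supported on the places where some $\gamma_i$ is non-zero. These formulas make $P$ a block triangular operator on $\RR^\rho\oplus\calV'$, of spectral radius $\delta$. Therefore $R(z)=\sum_j z^jP^j\ol A$ converges for $|z|<1/\delta$ and extends meromorphically to $|z|<1/k$. By Pringsheim's theorem applied to $\sum z^j(P^jA\cdot A^{n-1})$, it has a pole at $1/\delta$, say of order $e$. Set
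\[
\ol L=\lim_{z\uparrow1/\delta}(1-\delta z)^eR(z).
\]
Then $\ol L$ is arithmetically nef and $P\ol L=\delta\ol L$. Its component in $\RR^\rho$ lies in $\QQ(\delta)^\rho$. It is not numerically trivial, because $\delta$ is an eigenvalue neither on $\calV'$ nor on $\Pic^0(X)_\RR$.

The value of the spectral radius gives $\sum_{g\in\calF_l}h_A(g(x))\le\delta^{l+o(l)}$. Since $\hh\le C(h_A+1)$, the same sum is at least $C^{-1}\delta^l\,\hh(x)-k^l$.
\end{proof}

\subsection{Some properties of nef canonical heights}

\begin{Proposition}\label{prop:const}
Let $L$ be an arithmetically nef eigenbundle.
\begin{enumerate}
\item If $\hh(x)=0$, then $\hh$ vanishes on the orbit of $x$.
\item Each $f_i$ maps $L$-classes into $L$-classes.
\item The height $\hh$ is constant on $L$-classes.
\item If $N_x$ is bounded, then $\hh(x)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In the identities $\sum\hh(f_i(x))=d\,\hh(x)$ and $\sum L\cdot f_{i*}C=d\,L\cdot C$, all terms are non-negative. This gives (1) and (2).

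For (3), pull $\ol L$ back to the normalization of a curve $C$ with $L\cdot C=0$. Let $y,y'$ be two of its points, and enlarge $K$ so that everything is defined over $K$. We have $\ol L^2\ge0$ for Zhang's intersection pairing, since $\ol L$ is a limit of nef bundles. By the Faltings--Hriljac theorem (see \cite{YZ} for adelic metrics), this pairing is negative semi-definite on bundles of degree $0$. So $\ol L$ is orthogonal to $\OO(y-y')$ with any model metric. The curvature measures of $\ol L$ are non-negative of mass $0$, hence zero. The intersection number is therefore $\hh(y)-\hh(y')$, which proves (3).

If $N_x$ is bounded, then $\hh$ is bounded on the orbit by (3). So $d^l\,\hh(x)=O(k^l)$, which gives (4).
\end{proof}

\section{Separation of jets}

\subsection{Quick review of multiplier ideals}
In this section $X$ is smooth, and we work over $\ol K$. The following facts are in \cite[Chapters~1, 5 and 9]{La}.

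\begin{enumerate}
\item[(a)] Let $\mu:X'\to X$ be a composition of blow-ups with smooth centers. Let $G\ge0$ be a $\QQ$-divisor on $X'$ with simple normal crossing support, and put $\calJ=\mu_*\OO(K_{X'/X}-\lfloor G\rfloor)$. If $D$ is a line bundle and $\mu^*(D-K_X)-G$ is ample, then $H^i(X,\calJ\otimes D)=0$ for $i>0$.
\item[(b)] For a point $y$ and an integer $t\ge0$, the multiplier ideal $\calJ(\fm_y^{t+n})$ is $\fm_y^{t+1}$.
\item[(c)] Let $A$ be very ample. A coherent sheaf $\mathcal G$ with $H^i(\mathcal G\otimes(-iA))=0$ for all $i>0$ is globally generated. In particular, $D$ is very ample if $D-K_X-(n+2)A$ is nef.
\item[(d)] If $\fa$ is an ideal sheaf, $\fa\otimes D$ is globally generated, and $M-D$ is ample, then $H^1(X,\fa^r\otimes rM)=0$ for $r\gg0$. This is Serre vanishing on the blow-up of $\fa$.
\end{enumerate}

\subsection{Points in distinct classes}
Curves of degree zero may prevent us from prescribing all jets at one point. We show that they do not link the jets at points of distinct classes. The perturbation in the proof is the tie-breaking of Kawamata and Shokurov.

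\begin{Proposition}\label{prop:sep}
Let $L\in\Pic(X)_\RR$ be nef with algebraic coefficients. There are an ample line bundle $H$ and a constant $C_1\ge1$ with the following property. Let $S$ be a non-empty finite set of points in distinct $L$-classes, let $t\ge2$ be an integer, and let $m\ge(t\,\#S)^{C_1}$. Let $M$ be a line bundle such that $M-mL-H$ is nef. Then $M$ is very ample, and for $r\gg0$ and all $j\le rt$ the image of
\[
H^0(X,rM)\longrightarrow\bigoplus_{y\in S}rM\otimes\OO_X/\fm_y^{j}
\]
is the direct sum of its projections to the summands.
\end{Proposition}

\begin{proof}
Write $L=\sum a_iA_i$ with $a_i$ algebraic and $A_i$ very ample, and let $A=A_1$. Fix an integer $c_0\ge1$ such that $c_0A-K_X-(n+2)A$ is ample. Put
\begin{gather*}
b=n+1,\qquad m'=m/2b,\qquad q=2(t+n),\qquad Q=q^n\,\#S,\\
N=\sum\lceil m'a_i\rceil A_i+c_0A,\qquad H=2b\Bigl(\sum A_i+c_0A\Bigr)+A .
\end{gather*}
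Then $N-m'L-A$ is nef, while $N-K_X-(n+2)A$ and $M-2bN$ are ample. By (c), $N$ and $M$ are very ample.

\smallskip
\emph{Step 1. If $C_1$ is large, every subvariety $Y$ with $N^{\dim Y}\cdot Y\le2^nQ$ lies in one $L$-class.}

Let $e=\dim Y\ge1$. Then
\[
A^e\cdot Y+m'\,(L\cdot A^{e-1}\cdot Y)\le N^e\cdot Y\le 2^nQ .
\]
So the integers $A_i\cdot A^{e-1}\cdot Y$ are $O(Q)$. Let $\kappa$ be the degree of the number field generated by the $a_i$. By Liouville's inequality, $L\cdot A^{e-1}\cdot Y$ is either $0$ or at least $C^{-1}Q^{-\kappa}$, where $C$ depends only on the $a_i$ and $A_i$. It is also at most $2^nQ/m'$, so it vanishes if $C_1$ is large. As $L$ is nef, $L|_Y\equiv0$. Any two points of $Y$ lie on an irreducible curve in $Y$, and the claim follows.

\smallskip
\emph{Step 2. Construction of an ideal.}

Let $\Lambda\subset H^0(X,2bN)$ be the space of sections vanishing to order at least $q$ on $S$. It has codimension at most $Q$. If $\Lambda=0$, then $\chi(X,jN)=h^0(X,jN)\in[0,Q]$ for $1\le j\le2b$. Taking $n$-th differences gives $N^n\le2^nQ$. By Step~1, $S$ is then a single point and there is nothing to prove.

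Assume $\Lambda\ne0$, and let $\fb$ be its base ideal. Take a log resolution $\mu:X'\to X$ with $\fb\OO_{X'}=\OO(-F)$. Then $\mu^*(2bN)-F$ is nef. Choose a $\QQ$-divisor $\Delta\ge0$, supported on $F$ and the exceptional locus and with coefficients less than $1/2$, such that $\mu^*A-\Delta$ is ample. After a small perturbation of $\Delta$, each jump of $\lfloor cF+\Delta\rfloor$ for $0\le c\le1/2$ consists of a single prime divisor. Put
\[
\calJ_c=\mu_*\OO(K_{X'/X}-\lfloor cF+\Delta\rfloor),\qquad \fa=\calJ_{1/2}.
\]
Then $\calJ_0=\OO_X$, and by (b) we have $\fb\subset\fa\subset\calJ(\fb^{1/2})\subset\fm_y^t$ for $y\in S$. By (a),
\begin{equation}\label{eq:van}
H^i(X,\calJ_c\otimes(jN-i'A))=0\qquad(i>0,\ \ j\ge b+1,\ \ 0\le i'\le n).
\end{equation}
In particular $\fa\otimes2bN$ is globally generated.

Let $Z$ be the subscheme defined by $\fa$. Since $\Lambda\subset H^0(\fa\otimes2bN)$, \eqref{eq:van} gives $h^0(Z,2bN)\le Q$. Multiplication by a general section of $N$ is injective on $\OO_Z$. So $h^0(Z,jN)\le Q$ for all $j\le2b$.

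\smallskip
\emph{Step 3. Each connected component of $Z$ lies in one $L$-class.}

The sheaf $\OO_Z$ has a finite filtration with quotients $\mathcal Q=\calJ_{c-\epsilon}/\calJ_c$. If the jump at $c$ is the prime divisor $E$, then $\mathcal Q$ embeds in the direct image of a line bundle on $E$. So a non-zero $\mathcal Q$ is a torsion-free sheaf on the subvariety $Y=\mu(E)$, and these subvarieties cover $Z$. By \eqref{eq:van},
\[
\chi(\mathcal Q\otimes jN)=h^0(\calJ_{c-\epsilon}\otimes jN)-h^0(\calJ_c\otimes jN)\in[0,Q]
\]
for the $n+1$ integers $j=b+1,\dots,2b$. The $(\dim Y)$-th difference of this polynomial in $j$ is $\operatorname{rank}(\mathcal Q)\,N^{\dim Y}\cdot Y$. Hence $N^{\dim Y}\cdot Y\le2^nQ$, and Step~1 applies.

\smallskip
To conclude, (d) shows that $H^0(X,rM)\to H^0(rM\otimes\OO_X/\fa^r)$ is surjective for $r\gg0$. The target is a direct sum over the connected components of $Z$. Each component contains at most one point $y$ of $S$, and $\fa^r\subset\fm_y^{rt}$. The proposition follows.
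\end{proof}

\section{Rational points of height zero}

\subsection{A $p$-adic Schwarz lemma}
We use the following theorem of Ma and Schwede \cite[Theorem~7.4]{MS}. Let $I$ be a radical ideal in an excellent regular ring, all of whose minimal primes have height at most $n$. Then its symbolic powers satisfy $I^{(ns)}\subset I^s$ for all $s\ge1$.

\begin{Lemma}\label{lem:schwarz}
Let $O$ be the ring of integers of a $p$-adic field, with uniformizer $\pi$. Let $S\subset(\pi O)^n$ be finite and non-empty, and let $\omega\ge1$ be an integer. There is a subset $S_0\subset S$ with $1\le\#S_0\le\omega^n$ having the following property. If $F\in O[[z_1,\dots,z_n]]$ vanishes to order at least $j$ at every point of $S_0$, then
\[
|F(y)|\le|\pi|^{\omega\lfloor j/n\rfloor}\qquad\text{for all }y\in S.
\]
\end{Lemma}

\begin{proof}
The vectors $(y^\alpha)_{|\alpha|<\omega}$, for $y\in S$, generate a free $O$-module of rank at most $\omega^n$. By Nakayama's lemma, at most $\omega^n$ of them already generate it. Let $S_0$ be the corresponding set of points, and let $I\subset O[[z]]$ be its ideal.

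Terms of degree at least $\omega$ are divisible by $\pi^\omega$ on $S$. Hence every element of $I$ takes values in $\pi^\omega O$ on $S$. The ideal $I$ is an intersection of primes of height $n$, and $F\in I^{(j)}\subset I^{\lfloor j/n\rfloor}$.
\end{proof}

\subsection{Heights of tangent frames}\label{subsec:frames}
For the rest of \S3, let $X$ and $\ol L$ be as in Theorem~C, with $\ol L$ written as in \eqref{eq:L}. Fix a smooth projective model of $X$ over a dense open subset of $\operatorname{Spec}O_K$, to which the embeddings defining the $\ol A_i$ extend. A place $v$ of this subset is \emph{good} if $u_v=0$.

Choose a continuous norm on the tangent bundle of each $X(K_v)$, given by the model when $v$ is good. For $y\in X(K)$ and a $K$-basis $\xi=(\xi_1,\dots,\xi_n)$ of $T_yX$, put $\|\xi\|_v=\max_i\|\xi_i\|_v$. Define
\[
\tau(y)=\inf_\xi\sum_v n_v\log^+\|\xi\|_v .
\]
The differential of a morphism $f$ between smooth projective varieties has bounded norm at each place, and norm at most $1$ at almost all places. Hence there is a constant $C_f$ with
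\begin{equation}\label{eq:tau}
\tau(f(y))\le\tau(y)+C_f\qquad\text{whenever $df_y$ is invertible.}
\end{equation}

Let $H$ be as in Proposition~\ref{prop:sep}, and fix $c^*\ge1$ such that $c^*\sum A_i-H$ is nef. For $m\ge2$, choose $c_i\in[c^*,c^*+1)$ with $ma_i+c_i\in\ZZ$, and put
\begin{equation}\label{eq:M}
\ol M=m\ol L+\sum c_i\ol A_i .
\end{equation}
Suppose that $\sigma\in H^0(X,rM)$ vanishes to order at least $j$ at $y\in X(K)$. Its Taylor part of degree $j$ is then a well-defined homogeneous map $T_yX\to(rM)_y$. In the coordinates $\zeta$ given by $\xi$, we write it as $\sum_{|\alpha|=j}\sigma_\alpha\zeta^\alpha$, with $\sigma_\alpha\in(rM)_y$.

\begin{Lemma}\label{lem:cauchy}
There are constants $b_v\ge0$, zero for good $v$ and independent of $m,r,y,\xi,\sigma,j$, such that
\begin{equation}\label{eq:cauchy}
\log\|\sigma_\alpha\|_v\le\log\|\sigma\|_v+j\log^+\|\xi\|_v+b_v\,(r+j\log m).
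\end{equation}
\end{Lemma}

\begin{proof}
Let $v$ be good. Use coordinates on the residue disc of $y$ and a frame of $M$, both coming from the model. Then $\sigma$ is a power series whose coefficients are bounded by $\|\sigma\|_v$, and \eqref{eq:cauchy} follows.

For each of the finitely many other places, cover the compact space $X(K_v)$ by finitely many analytic charts on which every $\ol A_i$ has a frame with Lipschitz logarithmic norm. These frames give a frame $e$ of $M$. On the polydisc in $\CC_v^n$ of small radius $\varrho$ about $y$, the function $\log\|e\|_v$ varies by $O(m\varrho^\theta)$, where $\theta\le1$ is a H\"older exponent of $u_v$. This is at most $1$ for $\varrho=C^{-1}m^{-1/\theta}$. Now apply Cauchy's inequality to $\sigma/e^r$ in the variables $\zeta$, on the polydisc of radius $\varrho/(C\|\xi\|_v)$.
\end{proof}

\subsection{Proof of Theorem~C}\label{subsec:count}
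Let $S$ be a set of points as in the theorem, lying in distinct $L$-classes. It suffices to prove $\#S=O(B^{n+1})$ when $B$ is large and $1\le\#S\le e^B$. The general case follows by passing to subsets and increasing $B$. The constants $C_i$ below depend only on $K$, $X$, $\ol L$ and the choices made in \S\ref{subsec:frames}. Put $D=[K:\QQ]$, and fix a good place $w$, with uniformizer $\pi$.

Put $a=\lceil2B\rceil$ and $m=(2^{2a}e^B)^{C_1}$, and define $\ol M$ by \eqref{eq:M}. Since $h_{\ol L}$ vanishes on $S$,
\begin{equation}\label{eq:sizes}
\log m=O(B),\qquad 0\le h_{\ol M}(y)=O(e^B)\quad(y\in S).
\end{equation}
Choose at each $y\in S$ a basis $\xi$ with $\sum n_v\log^+\|\xi\|_v\le B+1$. Take $r$ so large and divisible that Lemma~\ref{lem:small} applies, that Proposition~\ref{prop:sep} applies with $t=2^{2a}$, and that $e^B(2^{2a}r)^n\le e^r$.

\smallskip
\emph{Step 1. Choice of the order of vanishing.}
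Let $\phi_y(t)$ be the rank of $H^0(X,rM)\to rM\otimes\OO_X/\fm_y^{rt}$. As $M$ is very ample,
\[
r^n/n!\le\phi_y(t)\le(rt)^n\qquad(t\ge1).
\]
For each $y$, the $a$ ratios $\phi_y(2^{i+1})/\phi_y(2^i)$ with $a\le i<2a$ are at least $1$. Their product is at most $n!\,2^{2an}\le2^{3an}$. So at least half of them are at most $2^{6n}$. Hence there is $t=2^i\ge e^B$ such that $\phi_y(2t)\le2^{6n}\phi_y(t)$ for at least half of the points of $S$.

The numbers $\phi_y(t)$ lie in $O(B)$ dyadic intervals, and $X(K_w)$ has finitely many residue discs. So there are a subset $S'\subset S$, contained in one residue disc, and a number $\phi>0$, such that
\begin{equation}\label{eq:pigeon}
\#S\le C_2B\,\#S',\qquad \phi\le\phi_y(t)\le\phi_y(2t)\le2^{6n+1}\phi\quad(y\in S').
\end{equation}

Let $\omega\ge1$ be an integer with
\begin{equation}\label{eq:omega}
2^{6n+2}D\,\omega^n\le\#S' .
\end{equation}
We will show that $\omega=O(B)$. Then $\#S'=O(B^n)$, and the theorem follows from \eqref{eq:pigeon}.

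Identify the residue disc with $(\pi O_w)^n$, and let $S_0\subset S'$ be given by Lemma~\ref{lem:schwarz}. Put
\[
\Phi_0=\sum_{y\in S_0}\phi_y(2t),\qquad \Phi_1=\sum_{y\in S'}\phi_y(t).
\]
By \eqref{eq:pigeon} and \eqref{eq:omega}, we have $2D\Phi_0\le\Phi_1\le e^r$.

\smallskip
\emph{Step 2. The auxiliary section.}
By Proposition~\ref{prop:sep}, the map
\[
H^0(X,rM)\longrightarrow\bigoplus_{y\in S'}rM\otimes\OO_X/\fm_y^{rt}
\]
has rank $\Phi_1$. Among the sections of Lemma~\ref{lem:small}, choose $s_1,\dots,s_{\Phi_1}$ with linearly independent images. Let $U\ge1$ be an integer. Call a section \emph{small} if it equals $\sum k_is_i$ with $k_i\in\ZZ$ and $|k_i|<U$.

Fix $y\in S'$ and $j\le2rt$. For small sections, the right side of \eqref{eq:cauchy} is at most
\[
\beta_v=\rho_v+\varepsilon_v\log(\Phi_1U)+j\log^+\|\xi\|_v+b_v(r+j\log m),
\]
where $\varepsilon_v$ is $1$ for archimedean $v$ and $0$ otherwise. By \eqref{eq:sizes} and $t\ge e^B$,
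\begin{equation}\label{eq:beta}
\sum_vn_v\beta_v+r\,h_{\ol M}(y)\le\log U+C_3\,rtB .
\end{equation}
The number of $\lambda\in K$ with $|\lambda|_v\le R_v$ for all $v$ is $O_K(\max\{1,\prod_vR_v^{Dn_v}\})$. By \eqref{eq:prod} and \eqref{eq:beta}, the number of $e\in(rM)_y$ with $\log\|e\|_v\le\beta_v$ for all $v$ is therefore at most
\[
T=\exp\bigl(D(\log U+C_4\,rtB)\bigr).
\]

Consider the sections of $rM$ vanishing to order at least $j$ at $y$, and let $e_{y,j}$ be the dimension of the space of their Taylor parts of degree $j$. An element of this space is determined by $e_{y,j}$ suitably chosen coefficients. Also $\sum_{j<2rt}e_{y,j}=\phi_y(2t)$.

Now take the $U^{\Phi_1}$ sections $\sum k_is_i$ with $0\le k_i<U$. If two of them agree modulo $\fm_y^j$, their difference is small and vanishes to order at least $j$. So each of their residues modulo $\fm_y^j$ extends to at most $T^{e_{y,j}}$ of their residues modulo $\fm_y^{j+1}$. Consequently they have at most
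\[
T^{\Phi_0}\le\exp\bigl(\tfrac12\Phi_1(\log U+C_4\,rtB)\bigr)
\]
images in $\bigoplus_{y\in S_0}rM\otimes\OO_X/\fm_y^{2rt}$.

Choose $U$ with $C_4rtB<\log U\le C_4rtB+1$. Then two of the sections have the same image. Their difference $\sigma$ is a non-zero small section vanishing to order at least $2rt$ on $S_0$.

\smallskip
\emph{Step 3. The product formula.}
By the choice of the $s_i$, there is a point $y\in S'$ at which $\sigma$ has order $j<rt$. Choose $\alpha$ with $|\alpha|=j$ and $\sigma_\alpha\ne0$.

On the residue disc at $w$, the section $\sigma$ is a power series $F$ with coefficients bounded by $\|\sigma\|_w$. The divided derivatives $\partial^\gamma F/\gamma!$ with $|\gamma|=j$ satisfy the same bound, and they vanish to order at least $rt$ on $S_0$. Applying Lemma~\ref{lem:schwarz} to them, after scaling, gives
\[
\log\|\sigma_\alpha\|_w\le\beta_w+\omega\lfloor rt/n\rfloor\log|\pi|_w .
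\]
At the other places $\log\|\sigma_\alpha\|_v\le\beta_v$. From \eqref{eq:prod} and \eqref{eq:beta} we obtain
\[
n_w\,\omega\,\lfloor rt/n\rfloor\log|\pi|_w^{-1}\le(C_3+C_4)\,rtB+1 .
\]
Thus $\omega=O(B)$, and Theorem~C is proved. \qed

\section{Orbits of height zero}

\subsection{Growth of orbits}

\begin{Theorem}\label{thm:growth}
Let $L$ be an arithmetically nef eigenbundle with algebraic coefficients, and let $x\in X(\ol K)$ satisfy $\hh(x)=0$.
\begin{enumerate}
\item If $X$ is smooth, then the points $g(x)$, where $g$ is a word of length at most $l$ with $dg_x$ invertible, lie in $O(l^{n+1})$ $L$-classes.
\item If $X$ is arbitrary and the $f_i$ are \'etale, then $N_x(l)=O(l^{n+1})$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Enlarge $K$ so that $x\in X(K)$. By Propositions~\ref{prop:metric} and \ref{prop:const}, $\ol L$ is H\"older and $h_{\ol L}$ vanishes on the orbit.

(1) We have $h_A\circ f_i\le C(h_A+1)$, so $h_A(g(x))\le e^{O(l)}$. If $dg_x$ is invertible, then so is each factor in the chain rule, and \eqref{eq:tau} gives $\tau(g(x))=O(l)$. Apply Theorem~C with $B=O(l)$.

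(2) Put $X_0=X$, and let $X_{j+1}$ be the reduced singular locus of $X_j$. Each $f_i$ satisfies $f_i^{-1}(X_j)=X_j$ and is \'etale on $X_j$. So the orbit lies in the smooth locus of a single $X_j$. Let $X'\to X_j$ be the resolution that is functorial for smooth morphisms \cite[Theorem~3.36]{Ko}. The $f_i$ lift to \'etale morphisms of $X'$, and the orbit lifts as well.

Enlarge $K$ so that the components of $X'$ are geometrically integral. The estimates of (1) hold on $X'$, and Theorem~C applies to the pull-back of $\ol L$ to each component. A class in $X'$ maps into an $L$-class of $X$, so the bound follows.
\end{proof}

Together with Propositions~\ref{prop:exist} and \ref{prop:const}, this proves Theorem~A.

\subsection{Groups of automorphisms}\label{subsec:groups}
Let $X$ and $\Gamma$ be as in Theorem~B.

\begin{Lemma}\label{lem:ray}
If some orbit $\Gamma x\subset X(\ol K)$ is infinite and has polynomial growth, then some ray of $\NE(X_{\ol K})$ has a finite $\Gamma$-orbit.
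\end{Lemma}

\begin{proof}
Enlarge $K$ so that $x\in X(K)$ and $\Pic(X)$ spans $N^1(X_{\ol K})_\RR$. Choose Weil heights depending linearly on the bundle. They define a map $\mathbf h:X(K)\to\Pic(X)_\RR^*$ with $\mathbf h(f_i(y))=f_{i*}\mathbf h(y)+O(1)$.

Let $S_l$ be the ball of radius $l$ about $x$ in the orbit. Along a subsequence $\#S_{l+1}/\#S_l\to1$, so the uniform probability measures on $S_l$ are asymptotically invariant. By Northcott's theorem, $\|\mathbf h\|$ tends to infinity on the orbit. Push these measures forward by $\mathbf h/\|\mathbf h\|$ and take a limit. We get a $\Gamma$-invariant probability measure $\nu$ on the rays of $\Pic(X)_\RR^*$. The functionals in its support are non-negative on all ample classes, so they lie in $\NE(X_{\ol K})$.

Among the linear subspaces of positive $\nu$-mass, consider those of least dimension, and among them those of greatest mass. There are finitely many, and $\Gamma$ permutes them. Let $E$ be one of them, and let $\Gamma_E$ be its stabilizer, which has finite index. The measure $\nu|_E$ charges no proper subspace. By Furstenberg's lemma \cite{Fu}, the maps $|\det(g_*|_E)|^{-1/\dim E}g_*|_E$, for $g\in\Gamma_E$, therefore form a relatively compact group. Average a non-zero vector of $E\cap\NE(X_{\ol K})$ over its closure. The cone contains no line, so the average is non-zero, and it spans a $\Gamma_E$-invariant ray.
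\end{proof}

\begin{proof}[Proof of Theorem~B]
The ``if'' parts of (1) and (2) follow from Proposition~\ref{prop:const}(4). By Proposition~\ref{prop:const}(2), $\Gamma$ permutes the $L$-classes.

(1) Let $\hh(x)=0$, and let $\Omega$ be the orbit of the class of $x$. It has polynomial growth by Theorem~\ref{thm:growth}. The normalized indicator functions of suitable balls are then almost invariant in $\ell^2(\Omega)$. By property (T) there is a non-zero invariant vector, so $\Omega$ is finite.

(2) The class of $x$ is a single point, and hence so is the class of each point of $\Gamma x$. If $\hh(x)=0$, the orbit itself has polynomial growth by Theorem~\ref{thm:growth}. It is finite by Lemma~\ref{lem:ray}.

(3) Let $V$ be the given subspace. Enlarge $K$, choose a very ample $A$ with class in $V$, and take $L$ from Proposition~\ref{prop:exist}. Its class is a non-zero element of $V_\RR$. Suppose that $L\cdot C=0$ for some curve $C$. The subspace
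\[
\{D\in V\mid D\cdot g_*C=0\text{ for all }g\in\Gamma\}
\]
is invariant, and its real span contains $L$. So it equals $V$, which contradicts $A\cdot C>0$. By (2), $\hh(x)>0$ for every $x$ with infinite orbit, and then $\alpha(x)=\delta$ by Proposition~\ref{prop:exist}.
\end{proof}

\begin{Remark}
In (3) the space $V_\RR$ may be reducible, and $L$ need not be big. For instance, let $E$ be an elliptic curve and let $\operatorname{SL}_2(\ZZ[\sqrt2])$ act on $E^4=E\otimes\ZZ[\sqrt2]^2$. There is a $V$ of dimension $6$ which splits over $\RR$ according to the two real embeddings of $\QQ(\sqrt2)$. A positive definite form in either summand gives a nef class that is not big and is positive on every curve. For abelian varieties the zeros of such a height are known from \cite[Theorem~4]{KS1}. Theorem~B needs no group law.
\end{Remark}

\subsection{Question about orbits of polynomial growth}\label{subsec:question}
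The complete nef analogue of $(*)$ would be a positive answer to the following.

\begin{Question}
Let $L$ be as in Theorem~A, with arbitrary morphisms $f_i$. Does $\hh(x)=0$ imply that $N_x$ is bounded?
\end{Question}

For \'etale morphisms, Theorem~A leaves only the range in which $N_x(l)$ is unbounded and $O(l^{n+1})$, and Theorem~B excludes that range under its hypotheses. The case $k=1$, where always $N_x(l)\le l+1$, is not settled here. There, for an $L$ that is positive on all curves and has $d=\delta$, a positive answer would imply the Kawaguchi--Silverman conjecture for $f_1$. We also do not know whether an $L$-class can be Zariski dense when $L\not\equiv0$.

\begin{thebibliography}{99}

\bibitem{B+} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg and L. Wotzlaw, \emph{A reduction map for nef line bundles}, in Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

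\bibitem{Bo} E. Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10} (1970), 267--287.

\bibitem{CS} G. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{De} J.-P. Demailly, \emph{Effective bounds for very ample line bundles}, Invent. Math. \textbf{124} (1996), 243--261.

\bibitem{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem{HZ} F. Hu and G. Zhong, \emph{Canonical heights for abelian group actions of maximal dynamical rank}, arXiv:2311.17759.

\bibitem{Ka} S. Kawaguchi, \emph{Canonical heights, invariant currents, and dynamical systems of morphisms associated with line bundles}, arXiv:math/0405006.

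\bibitem{Ka2} S. Kawaguchi, \emph{Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint}, Amer. J. Math. \textbf{130} (2008), 159--186.

\bibitem{KS1} S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, arXiv:1301.4964.

\bibitem{KS2} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem{Ko} J. Koll\'ar, Lectures on resolution of singularities, Princeton Univ. Press, 2007.

\bibitem{La} R. Lazarsfeld, Positivity in algebraic geometry I, II, Springer, 2004.

\bibitem{LS} J. Lesieutre and M. Satriano, \emph{Canonical heights on hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture}, Int. Math. Res. Not. (2021), 7677--7714.

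\bibitem{MS} L. Ma and K. Schwede, \emph{Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers}, Invent. Math. \textbf{214} (2018), 913--955.

\bibitem{Ma} Y. Matsuzawa, \emph{Kawaguchi--Silverman conjecture for endomorphisms on several classes of varieties}, Adv. Math. \textbf{366} (2020), 107086.

\bibitem{Me} J. Mello, \emph{The dynamical and arithmetical degrees for eigensystems of rational self-maps}, arXiv:1707.03943.

\bibitem{Siu} Y.-T. Siu, \emph{Effective very ampleness}, Invent. Math. \textbf{124} (1996), 563--571.

\bibitem{YZ} X. Yuan and S. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017), 1123--1171.

\bibitem{Zh} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}
\end{document}
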